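\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\hk}{\mathsf{p}}
\DeclareMathOperator{\dist}{dist}

\title{Uniform large deviations for the Brownian intersection measure\\ on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

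\begin{document}
\maketitle

\begin{abstract}
We study the intersection measure and the occupation measures of $p$ independent Brownian motions that stay in a domain $D\subset\R^d$ up to a large time $t$. No assumption is made on the size or the boundary of $D$. We prove large deviation bounds in global Sobolev norms, for a range of exponents which is optimal when $d\ge2$. The upper bound applies to all sets, needs no compactification, has a power-saving error, and is uniform in $D$. This strengthens the weak large deviation principle of Mori, and yields full principles of the kind obtained for $D=\R^d$ by Mukherjee and by Park on every domain. In the vague topology we identify the rate function of the full principle: mass escaping to infinity is charged the bottom of the essential spectrum of $D$.
\end{abstract}

\section{Introduction}

The paths of $p\ge2$ independent Brownian motions $B^{(1)},\dots,B^{(p)}$ in $\R^d$ meet away from their starting points precisely when $d-p(d-2)>0$; see \cite{Ch,LG} for this classical subject. In that regime their common points carry the \emph{intersection measure}, formally
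\[
 \ell^{\IS}_t(dx)=\Big[\prod_{i=1}^p\int_0^t\delta_x(B^{(i)}_u)\,du\Big]dx .
\]
Let $\ell^{(i)}_t$ be the occupation measures, and suppose that the motions must stay in a domain $D$. Roughly speaking, the probability that
\begin{equation}\label{heur}
 t^{-1}\ell_t^{(i)}\approx(\psi^{(i)})^2dx\quad(1\le i\le p),\qquad
 t^{-p}\ell^{\IS}_t\approx\prod_i(\psi^{(i)})^2dx
\end{equation}
is $\exp\{-\frac t2\sum_i\|\nabla\psi^{(i)}\|_2^2\}$. K\"onig and Mukherjee \cite{KM13} proved such a large deviation principle (LDP) for bounded $D$. Mori \cite{Mo23} treated unbounded domains with smooth boundary and obtained a weak LDP, with the vague topology on the intersection measure. For $D=\R^d$, Mukherjee \cite{Mu} and Park \cite{Pa} proved full LDPs after taking a quotient by translations and compactifying.

In this paper we show that \eqref{heur} can be read in translation-invariant norms on the measures themselves, for every domain. Apart from an event of probability $e^{-at+o(t)}$, surviving paths produce a tuple of measures within distance $t^{-\beta}$ of a tuple of cost at most $a$. The level sets of the cost need not be compact for this to hold.

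Section \ref{S:results} contains the statements, and Section \ref{S:related} compares them with earlier work. Section \ref{S:outline} isolates the three estimates on which the proof rests. The first two are proved in Section \ref{S:super}. The lower and upper bounds follow in Sections \ref{S:lower} and \ref{S:upper}. Section \ref{S:full} derives the full LDPs and proves that the range of norms is optimal.

\subsection{Settings and main results}\label{S:results}

Throughout, $d\ge1$, $p\ge2$ and $d-p(d-2)>0$. A \emph{domain} is any nonempty connected open set $D\subset\R^d$. Functions and measures on $D$ are extended by zero. The motions $B^{(i)}$ run in $\R^d$ and start at points $x^{(i)}\in D$. We write $\tau$ for the first time at which one of them leaves $D$.

Put $\phi_\eps=1_{B(0,\eps)}/|B(0,\eps)|$ and
\[
 \ell^{(i)}_t=\int_0^t\delta_{B^{(i)}_u}\,du,\qquad
 \ell^{\IS}_{t,\eps}=\prod_{i=1}^p(\phi_\eps*\ell^{(i)}_t)\,dx .
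\]
The intersection measure is the random Radon measure such that $\langle f,\ell^{\IS}_{t,\eps}\rangle\to\langle f,\ell^{\IS}_t\rangle$ in every $L^k(\PP)$ as $\eps\to0$, for each continuous $f$ with compact support \cite{KM13,Mo23}. It is carried by the compact set $\bigcap_iB^{(i)}[0,t]$. On $\{t<\tau\}$ it agrees with the intersection measure of the killed motions, because the approximations agree. We set
\[
 L^{(i)}_t=t^{-1}\ell^{(i)}_t,\quad L^{\IS}_t=t^{-p}\ell^{\IS}_t,\quad
 L^{\IS}_{t,\eps}=t^{-p}\ell^{\IS}_{t,\eps},\quad
 \bL_t=(L^{\IS}_t;L^{(1)}_t,\dots,L^{(p)}_t).
\]

Let $\M(D)$, $\M_{\le1}(D)$ and $\M_1(D)$ denote the Radon, sub-probability and probability measures on $D$, and let $\En(\psi)=\frac12\|\nabla\psi\|_2^2$. For $\bmu=(\mu;\mu^{(1)},\dots,\mu^{(p)})\in\M(D)\times\M_1(D)^p$ define
\begin{equation}\label{rate}
 \bI(\bmu)=\sum_{i=1}^p\En(\psi^{(i)})\quad\text{if }\
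 \mu^{(i)}=(\psi^{(i)})^2dx,\ \ 0\le\psi^{(i)}\in W^{1,2}_0(D),\ \ \mu=\prod_i(\psi^{(i)})^2dx,
\end{equation}
and $\bI(\bmu)=\infty$ otherwise. Its level sets are $K_a=K_a(D)=\{\bI\le a\}$.

Let $P_u$ be the Brownian semigroup on $\R^d$, with kernel $\hk_u$. For $s>0$ and a finite signed measure $\nu$, the Sobolev (Bessel potential) norm is
\[
 \|\nu\|_{-s,q}=\|G_s\nu\|_{L^q(\R^d)},\qquad
 G_s=(1-\tfrac12\Delta)^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty u^{s/2-1}e^{-u}P_u\,du .
\]
A seminorm $\|\bmu\|$ on tuples is \emph{admissible} if it is a finite sum of terms of the following types:
\begin{enumerate}
\item[(a)] $\|\mu\|_{-s,q}$, with $1\le q\le\infty$ and $s>p(d-2)_+(1-1/q)$;
\item[(b)] $\|\mu^{(i)}\|_{-s,q}$, with $1<q\le\infty$ and $s>(d-2)_+(1-1/q)$;
\item[(c)] $|\langle f,\mu\rangle|$, with $f$ a bounded Borel function on $\R^d$.
\end{enumerate}
Let $\X$ be the set of tuples in $\M(D)\times\M_1(D)^p$ for which $\mu$ and all admissible seminorms are finite. We give it the topology generated by these seminorms, which is finer than the topology $(\text{vague})\times(\text{weak})^p$ of \cite{Mo23}. We will see that $K_a\subset\X$, and that $\bL_t\in\X$ almost surely on $\{t<\tau\}$.

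All large deviation statements refer to the sub-probability measures $\PP(\,\cdot\,,t<\tau)$ and to speed $t$. For sets that are not measurable, upper bounds hold for outer probability and lower bounds for inner probability. The distance to the empty set is $\infty$.

\begin{Thm}\label{T:main}
Let $\|\cdot\|$ be an admissible seminorm, and let $\dist$ be the associated distance.
\begin{enumerate}
\item[(i)] For every domain $D$, every $\bmu$ with $\bI(\bmu)<\infty$ and every $\delta>0$,
\[
 \liminf_{t\to\infty}\frac1t\log\PP\big(\|\bL_t-\bmu\|<\delta,\ t<\tau\big)\ge-\bI(\bmu).
\]
\item[(ii)] There is $\beta>0$, and for each $a_0>0$ there is $t_0$, such that for all $t\ge t_0$ and $a\in[0,a_0]$,
\begin{equation}\label{main}
 \PP\big(\dist(\bL_t,K_a)>t^{-\beta},\ t<\tau\big)\le\exp\{-at+t^{1-\beta}\}.
\end{equation}
Neither $\beta$ nor $t_0$ depends on $D$ or on the starting points.
\end{enumerate}
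\end{Thm}

Let $A^\delta$ be the $\delta$-neighbourhood of a set $A\subset\X$. If $a<\inf_{A^\delta}\bI$, then $\dist(A,K_a)\ge\delta$. Hence, for \emph{every} set $A$,
\begin{equation}\label{allsets}
 \limsup_{t\to\infty}\frac1t\log\PP(\bL_t\in A,\ t<\tau)\le-\sup_{\delta>0}\inf_{A^\delta}\bI .
\end{equation}

For $d\ge2$ the conditions on $s$ cannot be weakened. When $d=2$ or $q=1$ the threshold is $s=0$, and the measures have no density since the paths are Lebesgue null. The remaining case is the following.

\begin{Prop}\label{P:sharp}
Let $d=3$, $p=2$, $1<q\le\infty$ and $t>0$. If $0<s\le2(1-1/q)$, then almost surely either $\ell^{\IS}_t=0$ or $\|\ell^{\IS}_t\|_{-s,q}=\infty$. If $0<s\le1-1/q$, then $\|\ell^{(i)}_t\|_{-s,q}=\infty$ almost surely.
\end{Prop}

Theorem \ref{T:main} produces a full LDP in any space where the level sets become relatively compact.

\begin{Cor}\label{C:contr}
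Let $Y$ be a metric space and $\Phi:\X\to Y$. Suppose that $\Phi$ is uniformly continuous on bounded sets for some admissible seminorm, and that every $\Phi(K_a)$ is relatively compact. Then $\Phi(\bL_t)$ satisfies the full LDP with the good rate function
\[
 J_\Phi(y)=\inf\Big\{\liminf_n\bI(\bmu_n):\ \Phi(\bmu_n)\to y\Big\}.
\]
\end{Cor}

This covers, on every domain, the total mass $t^{-p}\ell^{\IS}_t(D)$ and the topologies of Mukherjee--Varadhan type (Remark \ref{R:MV}). For the vague topology we compute $J_\Phi$. For open $U$ let
\[
 \lambda(U)=\inf\{\En(\psi):\psi\in W^{1,2}_0(U),\ \|\psi\|_2=1\},\qquad
 \lambda_\infty=\lim_{R\to\infty}\lambda\big(D\setminus\overline{B(0,R)}\big),
\]
with $\lambda(\varnothing)=\infty$. By Persson's formula \cite{Pe}, which we will not need, $\lambda_\infty$ is the bottom of the essential spectrum of $-\frac12\Delta$ in $D$ with Dirichlet conditions. Let $\overline\bI$ be defined by \eqref{rate} on $\M(D)\times\M_{\le1}(D)^p$, and put
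\[
 \bJ(\bmu)=\overline\bI(\bmu)+\lambda_\infty\sum_{i=1}^p\big(1-\mu^{(i)}(D)\big),\qquad\infty\cdot0=0 .
\]

\begin{Thm}\label{T:full}
Let $D$ be any domain.
\begin{enumerate}
\item[(i)] On $\M(D)\times\M_{\le1}(D)^p$ with the vague topologies, $\bL_t$ satisfies the full LDP with the good rate function $\bJ$.
\item[(ii)] On $\X$, $\bL_t$ satisfies a full LDP with a good rate function if and only if $\lambda_\infty=\infty$. In that case the rate function is $\bI$.
\end{enumerate}
\end{Thm}

On $\M_1(D)$ the vague and weak topologies coincide, and $\bJ=\bI$ on $\M(D)\times\M_1(D)^p$. So part (i) contains \cite[Theorem 1.1]{Mo23}. On the larger space, Mori proved the upper bound with $\overline\bI$ and observed that the matching lower bound can fail. Part (i) shows that $\overline\bI$ is the correct rate exactly when $\lambda_\infty=0$, and gives the correct rate otherwise. For example, $\lambda_\infty=\pi^2/2$ for the strip $\R\times(0,1)$. Part (ii) applies to all bounded domains, and also to horns of infinite volume.

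\subsection{Related works}\label{S:related}

The large deviation theory of occupation measures is due to Donsker and Varadhan \cite{DV} and G\"artner \cite{Ga}. The tails of the total intersection mass are treated in \cite{Ch}. Besides \cite{KM13,Mo23}, the LDP for the intersection measure was proved for a class of symmetric Markov processes in \cite{Mo20}.

On $\R^d$, Mukherjee and Varadhan \cite{MV} compactified the space of measures modulo translations and proved a full LDP there. Mukherjee \cite{Mu} applied this idea to the intersection measure for $(d,p)=(3,2)$. K\"onig and Mukherjee \cite{KM17} controlled the Coulomb potential of one occupation measure in the supremum norm, which is close to our type (b) with $(s,q)=(2,\infty)$.

The closest work is that of Park \cite{Pa}. For $D=\R^d$ and all $(d,p)$, it proves full LDPs in spaces of Mukherjee--Varadhan type, both for the tuple of occupation measures and for the intersection measure. It also proves an exponential approximation of $\langle f,\ell^{\IS}_t\rangle$ for every bounded measurable $f$. Park remarks that this approximation does not immediately give an LDP in a finer topology, because no such LDP is available for the smoothed measures. Proposition \ref{P:cover} supplies the missing bound. The first estimate in Theorem \ref{T:super} is a quantitative form of the approximations in \cite{KM13,Mo23,Pa}. What we add to these works is the norm topologies, the bound \eqref{main} with its rate and uniformity, arbitrary domains, and Theorem \ref{T:full}.

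Several of our tools are borrowed. Upper bounds in terms of the distance to level sets go back to Freidlin and Wentzell \cite{FW}, and \eqref{allsets} has the form of the extended LDP of Borovkov and Mogul'skii \cite{BM}. Regarding an intersection local time as an additive functional of one path is the approach of Bass and Khoshnevisan \cite{BK}, and Lemma \ref{L:JN} is a classical argument (compare \cite[Section I.6]{Ba}). Covering by few convex sets is a method from nonlinear large deviations \cite{Au,CD}. Our cover is built by Maurey's sampling argument \cite{Pi}.

We do not treat the stable processes considered in \cite{Mo23}. We make no claim of optimality for $\beta$, or for the range of norms when $d=1$.

\section{Proof outline}\label{S:outline}

Fix $\rho$ with $(d-2)_+<\rho<d/p$. When an admissible seminorm is given, we take $\rho$ so small that $s>p\rho(1-1/q)$ in its terms of type (a) and $s>\rho(1-1/q)$ in those of type (b). Note that $(p-1)\rho<d-\rho<2$. For a signed measure or a density $\nu$, and $0\le\gamma\le d$, put
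\[
 [\nu]_\gamma=\sup_{x\in\R^d,\ 0<r\le1}r^{\gamma-d}\,|\nu|(B(x,r)).
\]
Constants $C$ may change from line to line. Except in Sections \ref{S:lower} and \ref{S:full}, they never depend on $t$, $\eps$, $D$ or the starting points.

The first estimate concerns free Brownian motions.

\begin{Thm}[Super-exponential estimate]\label{T:super}
There are $C,\theta,k_0>0$, depending only on $d,p,\rho$, such that for all integers $k\ge k_0$, all $t>0$, $\eps\in(0,1]$, and all Borel $f$ with $|f|\le1$,
\begin{gather}
 \EE\,|\langle f,\ell^{\IS}_t-\ell^{\IS}_{t,\eps}\rangle|^k\le e^{pt}(k!)^p(C\eps^\theta)^k,\label{se1}\\
 \EE\,[\ell^{\IS}_t]_{p\rho}^k\le e^{pt}(k!)^pC^k,\qquad
 \EE\,[\ell^{(i)}_t]_\rho^k\le e^tk!\,C^k.\label{se2}
\end{gather}
\end{Thm}

The second reduces every admissible seminorm to an $L^2$ distance between smoothed occupation measures. Let $\Gamma^{(i)}_t=\{\sup_{u\le t}|B^{(i)}_u-x^{(i)}|\le t^2\}$.

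\begin{Prop}\label{P:comp}
For each admissible seminorm there is $b>0$, and for each $a_0$ there is $C$, with the following property. For $t\ge1$ and $\eps\in[t^{-1},1]$ there is an event $\Omega_{t,\eps}\subset\bigcap_i\Gamma^{(i)}_t$ with
\[
 \PP(\Omega_{t,\eps}^c)\le Ct^{3d}\exp\{-t\eps^{-b}\},
\]
on which every $\bmu\in K_{a_0}(\R^d)$ satisfies
\begin{equation}\label{impl}
 \max_i\|\phi_\eps*(L^{(i)}_t-\mu^{(i)})\|_2\le\eps^{dp}
 \quad\Longrightarrow\quad\|\bL_t-\bmu\|\le C\eps^b .
\end{equation}
\end{Prop}

Note that $K_{a_0}(D)\subset K_{a_0}(\R^d)$. The third estimate takes the place of compactness. It concerns one motion, so we drop the index $i$ and write $\tau_D$ for its exit time. For $\nu\in\M_1(D)$ let $I(\nu)=\En(\psi)$ if $\nu=\psi^2dx$ with $0\le\psi\in W^{1,2}_0(D)$, and $I(\nu)=\infty$ otherwise.

\begin{Prop}\label{P:cover}
Let $t\ge2$ and $\eps\in[t^{-1/(8d)},1]$, and define
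\[
 g(z)=\inf_{\nu\in\M_1(D)}\big\{I(\nu)+t^{1/8}\|z-\phi_\eps*\nu\|_2\big\},\qquad z\in L^2(\R^d).
\]
Then, with $C$ depending only on $d$,
\[
 \EE\big[e^{(t-1)g(\phi_\eps*L_t)};\ \Gamma_t,\ t<\tau_D\big]\le\exp\{Ct^{13/16}\}.
\]
\end{Prop}

The lower bound uses Proposition \ref{P:comp} with fixed $\eps$. The upper bound combines both propositions, with $\eps$ a small negative power of $t$.

\section{Proof of Theorem \ref{T:super}: super-exponential estimate}\label{S:super}

We condition on all paths but one. The quantities to be estimated then become additive functionals of the remaining path, with a potential whose regularity is known by induction.

For $r=2^{-n}$, $n\ge0$, let $\Q_r$ be the partition of $\R^d$ into dyadic cubes of side $r$. Covering $\R^d$ by cubes of side comparable to $\sqrt u$, and using $|\nabla\hk_u|\le Cu^{-1/2}\hk_{2u}$, we get
\begin{equation}\label{heat}
 \big\|P_u|\nu|\big\|_\infty\le Cu^{-\gamma/2}[\nu]_\gamma,\qquad
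 \|\nabla P_u\nu\|_\infty\le Cu^{-(\gamma+1)/2}[\nu]_\gamma\qquad(0<u\le1).
\end{equation}

\subsection{Mass of small balls}

\begin{Lem}\label{L:frost}
Let $0\le m\le p$ and $w_m=\prod_{j=1}^m\phi_{\eps_j}*\ell^{(j)}_t$, with arbitrary $\eps_j\in(0,1]$ and $w_0=1$. There are $C$ and $k_0$, independent of the $\eps_j$, such that $\EE\,[w_m]^k_{m\rho}\le e^{mt}(k!)^mC^k$ for $k\ge k_0$.
\end{Lem}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge1$, and put $w=w_{m-1}$ and $\gamma=(m-1)\rho$. Fix $\rho_0\in((d-2)_+,\rho)$. The kernel of the resolvent $G_2$ is at most $C|x|^{-\rho_0}e^{-|x|}$, and $\gamma+\rho_0<d$. Summing over dyadic shells gives
\begin{equation}\label{pot}
 \|G_2w\|_\infty\le C[w]_\gamma,\qquad
 \|G_2(1_Qw)\|_\infty\le C[w]_\gamma\,r^{d-\gamma-\rho_0}\quad(Q\in\Q_r).
\end{equation}
We have $\int_Qw_m\,dx=\int_0^tW_Q(B^{(m)}_u)\,du$, where $W_Q=\phi_{\eps_m}*(1_Qw)\ge0$ is independent of $B^{(m)}$. Let $\EE'$ denote expectation over $B^{(m)}$ only. Expanding the $k$-th power over ordered times and using the Markov property,
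\[
 \EE'\Big(\int_Qw_m\,dx\Big)^k\le k!\,e^t\,G_2W_Q(x^{(m)})\,\|G_2W_Q\|_\infty^{k-1}.
\]
Convolution with $\phi_{\eps_m}$ commutes with $G_2$ and does not increase the supremum norm. Also $\sum_{Q\in\Q_r}W_Q=\phi_{\eps_m}*w$. So \eqref{pot} yields
\[
 \sum_{Q\in\Q_r}\EE'\Big(\int_Qw_m\,dx\Big)^k\le k!\,e^t\,(C[w]_\gamma)^k\,r^{(d-m\rho+\rho-\rho_0)(k-1)}.
\]
Since $[w_m]_{m\rho}^k\le C^k\sum_r r^{(m\rho-d)k}\sum_{Q\in\Q_r}(\int_Qw_m\,dx)^k$, the sum running over dyadic $r\le1$, we obtain
\[
 \EE'[w_m]^k_{m\rho}\le k!\,e^t\,(C[w]_\gamma)^k\sum_r r^{(\rho-\rho_0)(k-1)-d}.
\]
The last sum is at most $2$ once $(\rho-\rho_0)(k-1)\ge d+1$. Taking expectations completes the induction.
\end{proof}

The functional $[\,\cdot\,]_\gamma$ is lower semicontinuous under vague convergence of positive measures. Letting $\eps\to0$ along an almost surely convergent sequence, Fatou's lemma gives \eqref{se2}.

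\subsection{Signed additive functionals}

\begin{Lem}\label{L:JN}
Let $V$ be bounded and Borel, and let $A_u=\int_0^uV(B_v)\,dv$. Suppose that
\[
 \int_0^1\|P_vV\|_\infty\,dv\le\alpha_1,\qquad\int_0^1\big\|P_v|V|\big\|_\infty\,dv\le\alpha_2 .
\]
Then $\EE_x|A_t|^k\le e^{t+1}k!\,(C\sqrt{\alpha_1\alpha_2})^k$ for all $x,t,k$, with an absolute constant $C$.
\end{Lem}

\begin{proof}
Put $\omega=\sqrt{2\alpha_1\alpha_2}$, which we may assume positive. For $u\le1$ and every $x$,
\[
 \EE_xA_u^2=2\,\EE_x\int_0^uV(B_v)\,\EE_{B_v}[A_{u-v}]\,dv\le\omega^2,
\]
so $\PP_x(|A_u|\ge3\omega)\le1/3$. Let $\sigma$ be the first time at which $|A|=6\omega$. By the strong Markov property,
\[
 \tfrac23\,\PP_x(\sigma\le1)\le\PP_x(\sigma\le1,\ |A_1-A_\sigma|<3\omega)\le\PP_x(|A_1|\ge3\omega)\le\tfrac13 .
\]
Iterating at the hitting times of the levels $6n\omega$ gives $\PP_x(\sup_{u\le1}|A_u|\ge6n\omega)\le2^{-n}$. Hence $\sup_x\EE_x\exp\{\sup_{u\le1}|A_u|/(C\omega)\}\le e$ for a large absolute $C$. The Markov property at integer times now gives $\EE_x\exp\{|A_t|/(C\omega)\}\le e^{t+1}$, and the claim follows.
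\end{proof}

\begin{proof}[Proof of \eqref{se1}]
Let $\gamma=(p-1)\rho<2$, and choose $\theta$ with $0<2\theta<\min(1,2-\gamma)$. Let $0<\eps'\le\eps$. By telescoping, $\langle f,\ell^{\IS}_{t,\eps}-\ell^{\IS}_{t,\eps'}\rangle$ is a sum of $p$ terms of the form
\[
 \int_0^tV(B^{(i)}_u)\,du,\qquad V=(\phi_\eps-\phi_{\eps'})*(fw).
\]
Here $w$ is a product of smoothed occupation measures of the $p-1$ other motions. It is bounded and independent of $B^{(i)}$. By \eqref{heat}, for $v\le1$ we have $\|P_v|V|\|_\infty\le Cv^{-\gamma/2}[w]_\gamma$ and
\[
 \|P_vV\|_\infty\le C[w]_\gamma\,v^{-\gamma/2}\min(1,\eps v^{-1/2})\le C[w]_\gamma\,\eps^{2\theta}v^{-\gamma/2-\theta}.
\]
So, conditionally on $w$, Lemma \ref{L:JN} applies with $\alpha_1=C\eps^{2\theta}[w]_\gamma$ and $\alpha_2=C[w]_\gamma$. Together with Lemma \ref{L:frost} for $m=p-1$, this gives
\[
 \EE\,|\langle f,\ell^{\IS}_{t,\eps}-\ell^{\IS}_{t,\eps'}\rangle|^k\le e^{pt}(k!)^p(C\eps^\theta)^k .
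\]
Letting $\eps'\to0$ proves \eqref{se1} for continuous $f$ with compact support. Both measures in \eqref{se1} are finite. By dominated convergence and Fatou's lemma, the class of $[-1,1]$-valued functions satisfying \eqref{se1} is therefore closed under pointwise limits of sequences. Hence it contains all $[-1,1]$-valued Borel functions.
\end{proof}

\subsection{Proof of Proposition \ref{P:comp}}

We begin with two deterministic lemmas.

\begin{Lem}\label{L:interp}
Let $1\le q\le\infty$ and $2\sigma:=s-\gamma(1-1/q)>0$. For every finite signed measure $\nu$ and every $h\in(0,1]$,
\[
 \|\nu\|_{-s,q}\le Ch^\sigma\big(|\nu|(\R^d)+[\nu]_\gamma\big)+\|P_h\nu\|_q .
\]
\end{Lem}

\begin{proof}
Split the integral defining $G_s$ at $u=h$. For $u\ge h$ use $\|P_u\nu\|_q\le\|P_h\nu\|_q$. For $u<h$ use $\|P_u\nu\|_q\le\|P_u\nu\|_1^{1/q}\|P_u\nu\|_\infty^{1-1/q}$ and \eqref{heat}.
\end{proof}

\begin{Lem}\label{L:level}
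There is $\vartheta\in(0,1)$, depending only on $d,p,\rho$, such that for $\bmu\in K_{a_0}(\R^d)$, $\eps\in(0,1]$ and dyadic $r\le1$,
\begin{gather}
 \mu(\R^d)+[\mu]_{p\rho}+\sum_i[\mu^{(i)}]_\rho\le C,\qquad
 \sum_{Q\in\Q_r}\mu(Q)^{1/p}\le Cr^{-d},\label{lev1}\\
 \Big\|\prod_i\phi_\eps*\mu^{(i)}-\prod_i(\psi^{(i)})^2\Big\|_1\le C\eps^\vartheta.\label{lev2}
\end{gather}
The constant $C$ may depend on $a_0$.
\end{Lem}

\begin{proof}
As $\rho>(d-2)_+$, the Sobolev inequality bounds each $\psi^{(i)}$ in $L^2\cap L^{2d/\rho}$, and $2<2p<2d/\rho$. So the densities of $\mu^{(i)}$ and $\mu$ are bounded in $L^1\cap L^{d/\rho}$ and $L^1\cap L^{d/(p\rho)}$, respectively. H\"older's inequality on balls gives the first bound in \eqref{lev1}.

For a unit cube $Q$, the H\"older, arithmetic--geometric mean and Sobolev inequalities give
\[
 \mu(Q)^{1/p}\le\frac1p\sum_i\|\psi^{(i)}\|^2_{L^{2p}(Q)}\le C\sum_i\|\psi^{(i)}\|^2_{W^{1,2}(Q)} .
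\]
Summing over $Q$ proves the second bound for $r=1$. The general case follows since a unit cube contains $r^{-d}$ cubes of $\Q_r$.

Finally, $\|\psi(\cdot+y)-\psi\|_2\le|y|\,\|\nabla\psi\|_2$ for $\psi=\psi^{(i)}$. Interpolation with $L^{2d/\rho}$ gives $\|\psi(\cdot+y)-\psi\|_{2p}\le C|y|^\vartheta$. Hence $\|\phi_\eps*\psi^2-\psi^2\|_p\le C\eps^\vartheta$, and \eqref{lev2} follows by telescoping and H\"older's inequality.
\end{proof}

Lemmas \ref{L:interp} and \ref{L:level} show that $K_a$ is bounded for each admissible seminorm. Lemma \ref{L:interp} and \eqref{se2}, applied along a sequence $\rho\downarrow(d-2)_+$, show that $\bL_t\in\X$ almost surely on $\{t<\tau\}$.

\begin{proof}[Proof of Proposition \ref{P:comp}]
Decrease $\theta$ so that $\theta\le\vartheta$, and put $\theta_1=\theta/(4(d+1))$. Let $r$ be the smallest dyadic number with $r\ge\eps^{\theta_1}$, so that $t^{-1}\le r\le1$. The exponent $b\in(0,\theta/(2p)]$ will be fixed at the end.

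\emph{Step 1: the event.} Let $\mathcal F$ consist of the constant $1$, the functions in the terms of type (c), and the indicators of the cubes of $\Q_r$ that meet $B(x^{(1)},t^2+2)$. Then $\#\mathcal F\le Ct^{3d}$. Take an integer $k$ with $\max(k_0,t\eps^{-b})\le k\le Ct\eps^{-b}$. Since $k\ge t$, we have $e^tk!\le(ek)^k$. We apply Theorem \ref{T:super} and the inequality $\PP(|Z|>e\|Z\|_{L^k(\PP)})\le e^{-k}$. Outside an event of probability $Ct^{3d}e^{-k}$, this gives
\begin{equation}\label{good}
 \max_{f\in\mathcal F}|\langle f,L^{\IS}_t-L^{\IS}_{t,\eps}\rangle|\le C\eps^{\theta-pb}\le C\eps^{\theta/2},\qquad
 [L^{\IS}_t]_{p\rho}+\sum_i[L^{(i)}_t]_\rho\le C\eps^{-pb}.
\end{equation}
Let $\Omega_{t,\eps}$ be the intersection of \eqref{good} with $\bigcap_i\Gamma^{(i)}_t$. The complement of $\Gamma^{(i)}_t$ has probability at most $Ce^{-t^3/(2d)}\le Ce^{-t^2}$, and $t^2\ge t\eps^{-b}$. This proves the probability bound.

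On $\Omega_{t,\eps}$, both $L^{\IS}_t$ and $L^{\IS}_{t,\eps}$ vanish on the cubes omitted from $\mathcal F$. We may therefore add the indicators of all cubes of $\Q_r$ to $\mathcal F$. From now on we work on $\Omega_{t,\eps}$ and assume the hypothesis of \eqref{impl}.

\emph{Step 2: test functions.} The functions $\phi_\eps*L^{(i)}_t$ and $\phi_\eps*\mu^{(i)}$ are probability densities bounded by $C\eps^{-d}$. So a product of $p-1$ of them has $L^2$ norm at most $C\eps^{-d(p-1)}$. By telescoping and the Cauchy--Schwarz inequality,
\[
 \Big\|\prod_i\phi_\eps*L^{(i)}_t-\prod_i\phi_\eps*\mu^{(i)}\Big\|_1\le C\eps^{dp}\eps^{-d(p-1)}\le C\eps .
\]
Put $\nu=L^{\IS}_t-\mu$. With \eqref{lev2} and \eqref{good} we obtain
\begin{equation}\label{test}
 |\langle f,\nu\rangle|\le\eta:=C\eps^{\theta/2}\qquad(f\in\mathcal F).
\end{equation}
This controls the terms of type (c). Taking $f=1$ also gives $|\nu|(\R^d)\le2\mu(\R^d)+\eta\le C$.

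\emph{Step 3: from single cubes to the whole space.} Since $L^{\IS}_t\ge0$, the negative part of $\nu(Q)$ satisfies
\[
 \nu(Q)_-\le\min(\eta,\mu(Q))\le\eta^{1-1/p}\mu(Q)^{1/p}\qquad(Q\in\Q_r).
\]
Hence, by \eqref{lev1} and \eqref{test},
\[
 \sum_{Q\in\Q_r}|\nu(Q)|=\nu(\R^d)+2\sum_{Q\in\Q_r}\nu(Q)_-\le C\eps^{\theta/4}r^{-d}\le C\eps^{\theta_1}.
\]
Let $h\le1$. Move the mass of each cube to its centre, and use $\|\hk_h(\cdot-y)-\hk_h\|_1\le C|y|h^{-1/2}$. This yields $\|P_h\nu\|_1\le C\eps^{\theta_1}+Crh^{-1/2}\le C\eps^{\theta_1}h^{-1/2}$. Now take $h=\eps^{\theta_1/(d+1)}$. For every $q\in[1,\infty]$,
\begin{equation}\label{sm1}
 \|P_h\nu\|_q\le Ch^{-d/2}\|P_{h/2}\nu\|_1\le C\eps^{\theta_1/2}.
\end{equation}
For $\nu_i=L^{(i)}_t-\mu^{(i)}$ we have
\[
 \|P_h\nu_i\|_\infty\le\|\hk_h\|_2\|\phi_\eps*\nu_i\|_2+2\eps\|\nabla\hk_h\|_\infty\le C\eps h^{-(d+1)/2}\le C\eps^{1/2}.
\]
Since $\|P_h\nu_i\|_1\le2$, it follows that
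\begin{equation}\label{sm2}
 \|P_h\nu_i\|_q\le C\eps^{(1-1/q)/2}.
\end{equation}

\emph{Step 4: conclusion.} Apply Lemma \ref{L:interp} to $\nu$ with $\gamma=p\rho$, and to $\nu_i$ with $\gamma=\rho$. By \eqref{lev1} and \eqref{good}, the first term in the lemma is at most $C\eps^{\sigma\theta_1/(d+1)-pb}$, where $\sigma>0$ by the choice of $\rho$. The second term is bounded by \eqref{sm1} or \eqref{sm2}, and $q>1$ in the latter case. For small $b$, depending only on $d$, $p$ and the seminorm, all these exponents are at least $b$. This proves \eqref{impl}.
\end{proof}

\section{Large deviation lower bound}\label{S:lower}

We use the classical lower bound for one motion, and only in bounded smooth domains.

\begin{Thm}[\cite{Ga}; see also {\cite[Theorem 4.1]{Mo23}}]\label{T:DV}
Let $U$ be a bounded domain with smooth boundary, let $x\in U$, and let $O\subset\M_1(U)$ be weakly open. If $\varphi\in W^{1,2}_0(U)$ and $\varphi^2dx\in O$, then
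\[
 \liminf_{t\to\infty}\frac1t\log\PP_x(L_t\in O,\ t<\tau_U)\ge-\En(\varphi).
\]
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T:main} (i)]
Apply Proposition \ref{P:comp} with $a_0=\bI(\bmu)$. Fix $\eps$ so small that $C\eps^b<\delta$ and $\eps^{-b}>\bI(\bmu)+1$. The sets
\[
 O_i=\{\nu\in\M_1(\R^d):\ \|\phi_\eps*(\nu-\mu^{(i)})\|_2<\eps^{dp}\}
\]
are weakly open. Indeed, the squared norm is the integral of the bounded continuous function $(\phi_\eps*\phi_\eps)(y-y')$ against $(\nu-\mu^{(i)})^{\otimes2}$.

Let $\eta\in(0,1)$. Since $C_c^\infty(D)$ is dense in $W^{1,2}_0(D)$, there are $\varphi_i\in C_c^\infty(D)$ with $\varphi_i^2dx\in O_i$ and $\sum_i\En(\varphi_i)\le\bI(\bmu)+\eta$. As $D$ is connected, some bounded smooth domain $U\subset D$ contains all their supports and all the starting points. By \eqref{impl} and independence, for $t\ge1/\eps$,
\[
 \PP(\|\bL_t-\bmu\|<\delta,\ t<\tau)\ge\prod_i\PP_{x^{(i)}}(L_t\in O_i,\ t<\tau_U)-\PP(\Omega^c_{t,\eps}).
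\]
By Theorem \ref{T:DV} the product is at least $\exp\{-t(\bI(\bmu)+\eta)-o(t)\}$. The last term is exponentially smaller by the choice of $\eps$. Let $\eta\to0$.
\end{proof}

\section{Large deviation upper bound}\label{S:upper}

The possible values of $\phi_\eps*L_t$ spread over an unbounded region as $t\to\infty$, but they can be covered by $e^{o(t)}$ small balls of $L^2(\R^d)$. On each ball we replace $g$ by a supporting affine function and apply the Feynman--Kac formula.

\begin{proof}[Proof of Proposition \ref{P:cover}]
Let $x$ be the starting point. Put $M=t^{1/8}$, $Z=\phi_\eps*L_t$ and $\kappa=\|\phi_\eps\|_2\le Ct^{1/16}$.

\emph{Step 1: a net.} Let $N=\lceil t^{3/4}\rceil$, and let $\nu$ be a probability measure on $\overline{B(x,t^2)}$. If $Y_1,\dots,Y_N$ are independent with law $\nu$, then
\[
 \EE\,\Big\|\frac1N\sum_{j=1}^N\phi_\eps(\cdot-Y_j)-\phi_\eps*\nu\Big\|_2^2\le\frac{\kappa^2}N .
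\]
So some choice of $N$ points achieves this bound. We have $\|\phi_\eps(\cdot-y)-\phi_\eps\|_2^2\le C\eps^{-d-1}|y|$ and $\eps^{-d-1}\le t^{1/4}$. Moving each point to a nearest point of $t^{-3}\mathbb Z^d$ therefore costs at most $C/t$ in norm. At most $Ct^{5d}$ lattice points can occur. We obtain a deterministic set $\mathcal N\subset L^2(\R^d)$, with $\|z\|_2\le\kappa$ for all $z\in\mathcal N$, such that
\begin{equation}\label{net}
 \#\mathcal N\le(Ct^{5d})^N\le e^{Ct^{13/16}},\qquad
 \min_{z\in\mathcal N}\|Z-z\|_2\le\eta:=Ct^{-5/16}\quad\text{on }\Gamma_t .
\end{equation}

\emph{Step 2: supporting hyperplanes.} The function $I$ is convex, by the convexity inequality for gradients \cite[Theorem 7.8]{LL}, and is not identically infinite. Hence $g$ is finite, convex and $M$-Lipschitz. Fix $z\in\mathcal N$, and let $w$ be a subgradient of $g$ at $z$, so that $\|w\|_2\le M$. Put $V=\phi_\eps*w$. Then $\|V\|_\infty\le M\kappa$, and for every $\nu\in\M_1(D)$,
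\[
 I(\nu)\ge g(\phi_\eps*\nu)\ge g(z)+\langle V,\nu\rangle-\langle w,z\rangle .
\]
Therefore
\begin{equation}\label{Lam}
 \Lambda:=\sup_{\nu\in\M_1(D)}\{\langle V,\nu\rangle-I(\nu)\}\le\langle w,z\rangle-g(z).
\end{equation}

\emph{Step 3: one ball.} For any open set $D$, the Dirichlet form of Brownian motion killed outside $D$ is $(\En,W^{1,2}_0(D))$. By the Rayleigh--Ritz formula and the spectral theorem, the killed Feynman--Kac semigroup with potential $V$ has norm $e^{u\Lambda}$ on $L^2(D)$ at time $u$. The Markov property at time $1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{FK}
 \EE\big[e^{t\langle V,L_t\rangle};\ \Gamma_t,\ t<\tau_D\big]
 \le e^{M\kappa}\,\|\hk_1\|_2\,e^{(t-1)\Lambda}\,|B(x,t^2)|^{1/2}
 \le Ct^de^{M\kappa+(t-1)\Lambda}.
\end{equation}
On $E_z=\{\|Z-z\|_2\le\eta\}$ we have $g(Z)\le g(z)+M\eta$ and $\langle V,L_t\rangle=\langle w,Z\rangle\ge\langle w,z\rangle-M\eta$. Thus, on $E_z$,
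\[
 (t-1)g(Z)\le(t-1)g(z)+t\langle V,L_t\rangle-t\langle w,z\rangle+2tM\eta .
\]
Combining this with \eqref{Lam}, \eqref{FK} and $|\langle w,z\rangle|\le M\kappa$, we find
\[
 \EE\big[e^{(t-1)g(Z)};\ E_z,\ \Gamma_t,\ t<\tau_D\big]\le Ct^d\exp\{2M\kappa+2tM\eta\}\le e^{Ct^{13/16}}.
\]
Summing over $z\in\mathcal N$ and using \eqref{net} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
Take $\eps=t^{-1/(16dp)}$, which is allowed in both Propositions \ref{P:comp} and \ref{P:cover}. Put $S=\sum_ig(\phi_\eps*L^{(i)}_t)$. By independence, Proposition \ref{P:cover} and Markov's inequality,
\[
 \PP(S\ge a,\ \Omega_{t,\eps},\ t<\tau)\le\exp\{-(t-1)a+Cpt^{13/16}\}.
\]
If $S<a$, the definition of $g$ provides $\mu^{(1)},\dots,\mu^{(p)}\in\M_1(D)$ with
\[
 \sum_iI(\mu^{(i)})+t^{1/8}\sum_i\|\phi_\eps*(L^{(i)}_t-\mu^{(i)})\|_2<a .
\]
Together with the product of their densities, they form a tuple $\bmu\in K_a$. For $t\ge a_0^{16}$ we have $a_0t^{-1/8}\le t^{-1/16}=\eps^{dp}$, so the hypothesis of \eqref{impl} holds. Hence $\dist(\bL_t,K_a)\le Ct^{-b'}$ on $\Omega_{t,\eps}\cap\{S<a\}$, where $b'=b/(16dp)$. We conclude that
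\[
 \PP\big(\dist(\bL_t,K_a)>Ct^{-b'},\ t<\tau\big)\le\exp\{-at+a_0+Cpt^{13/16}\}+Ct^{3d}\exp\{-t^{1+b'}\}.
\]
No constant here depends on $D$ or on the starting points. This gives \eqref{main} for any $\beta\in(0,\min(b',3/16))$.
\end{proof}

\section{Full large deviation principles and optimality}\label{S:full}

\subsection{Contraction}

\begin{proof}[Proof of Corollary \ref{C:contr}]
The level set $\{J_\Phi\le a\}=\bigcap_{a'>a}\overline{\Phi(K_{a'})}$ is compact. For open $O\subset Y$ we have $\inf_OJ_\Phi=\inf_{\Phi^{-1}(O)}\bI$, so the lower bound follows from Theorem \ref{T:main} (i).

Let $F\subset Y$ be closed and $0\le a<\inf_FJ_\Phi$. The compact set $\overline{\Phi(K_a)}$ is disjoint from $F$, hence at positive distance from it. Since $K_a$ is bounded, uniform continuity on its $1$-neighbourhood gives $\dist(\Phi^{-1}(F),K_a)>0$. Theorem \ref{T:main} (ii) now bounds the upper exponential rate of $F$ by $-a$.
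\end{proof}

In the applications we use the admissible seminorm $\|\bmu\|_*=\|\mu\|_{-2,1}+\sum_i\|\mu^{(i)}\|_{-2,2}$, and the duality
\begin{equation}\label{dual}
 |\langle f,\nu\rangle|\le\|(1-\tfrac12\Delta)f\|_{q'}\,\|\nu\|_{-2,q},\qquad1/q+1/q'=1 .
\end{equation}

\begin{Rmk}\label{R:MV}
Topologies of Mukherjee--Varadhan type are generated by countably many functionals
\[
 \bmu\mapsto\int F(y_1,\dots,y_k)\,\nu_1(dy_1)\cdots\nu_k(dy_k),\qquad k\ge2 .
\]
Here each $\nu_j$ is a component of $\bmu$, and $F=F_0(y_2-y_1,\dots,y_k-y_1)$ with $F_0$ continuous and vanishing at infinity.

Each such functional is bounded and uniformly continuous on $\|\cdot\|_*$-bounded sets. Indeed, total masses are bounded on these sets, so by uniform approximation we may take $F_0\in C_c^\infty$. Integrating out all variables but one then leaves a function whose derivatives up to order two are bounded in $L^1\cap L^\infty$. Changing one $\nu_j$ at a time and using \eqref{dual} proves the claim.

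Corollary \ref{C:contr} with $Y=\R^{\mathbb N}$ thus gives a full LDP for these functionals, jointly for the intersection and occupation measures, on every domain. For $D=\R^d$, explicit rate functions are given in \cite{MV,Mu,Pa}. For general $D$ we leave the rate in the form $J_\Phi$.
\end{Rmk}

\subsection{Proof of Theorem \ref{T:full}}

\begin{Lem}\label{L:relax}
\begin{enumerate}
\item[(i)] If $\psi_n\to\psi$ weakly in $W^{1,2}_0(D)$ and $\|\psi_n\|_2=1$, then
\[
 \liminf_n\En(\psi_n)\ge\En(\psi)+\lambda_\infty(1-\|\psi\|_2^2).
\]
\item[(ii)] If $\psi\in W^{1,2}_0(D)$, $\|\psi\|_2\le1$ and the right-hand side is finite, then there is such a sequence along which $\En(\psi_n)$ converges to the right-hand side.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Put $u_n=\psi_n-\psi$. Weak convergence gives $\En(\psi_n)=\En(\psi)+\En(u_n)+o(1)$ and $\|u_n\|_2^2\to1-\|\psi\|_2^2$. By Rellich's theorem on balls of $\R^d$, $u_n\to0$ in $L^2_{\mathrm{loc}}(\R^d)$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $B(0,R+1)$ and $\chi=1$ outside $B(0,R+2)$. Then $\chi u_n\in W^{1,2}_0(D\setminus\overline{B(0,R)})$, and
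\[
 \En(\chi u_n)\le\En(u_n)+o(1),\qquad\|\chi u_n\|_2^2=\|u_n\|_2^2+o(1).
\]
Hence $\liminf_n\En(u_n)\ge\lambda(D\setminus\overline{B(0,R)})(1-\|\psi\|_2^2)$. Let $R\to\infty$.

(ii) If $\|\psi\|_2=1$, take $\psi_n=\psi$. Otherwise $\lambda_\infty<\infty$, and we can choose
\begin{equation}\label{vn}
 v_n\in C_c^\infty\big(D\setminus\overline{B(0,n)}\big),\qquad\|v_n\|_2=1,\qquad\En(v_n)\to\lambda_\infty .
\end{equation}
These functions tend weakly to zero in $W^{1,2}_0(D)$. The $L^2$-normalizations of $\psi+(1-\|\psi\|_2^2)^{1/2}v_n$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:full}]
(i) Let $\Phi$ be the inclusion of $\X$ into $Y=\M(D)\times\M_{\le1}(D)^p$. Metrize $Y$ by countably many test functions in $C_c^\infty(D)$. By \eqref{dual}, $\Phi$ is uniformly continuous for $\|\cdot\|_*$.

Given a sequence in $K_a$, pass to a subsequence along which each $\psi^{(i)}_n$ converges weakly in $W^{1,2}_0(D)$ to some $\psi^{(i)}$. By the Rellich--Kondrachov theorem on balls of $\R^d$, the convergence also holds in $L^{2p}_{\mathrm{loc}}(\R^d)$. So the tuples converge vaguely to the tuple built from the $\psi^{(i)}$. Thus $\Phi(K_a)$ is relatively compact, and Lemma \ref{L:relax} (i) gives $J_\Phi\ge\bJ$. Lemma \ref{L:relax} (ii), together with $\En(|\psi_n|)=\En(\psi_n)$, gives $J_\Phi\le\bJ$. Corollary \ref{C:contr} now applies.

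(ii) Suppose $\lambda_\infty=\infty$. Let $S_a$ be the set of tuples $(\psi^{(i)})_i$ corresponding to elements of $K_a$. By Lemma \ref{L:relax} (i), weak limits of sequences in $S_a$ keep their $L^2$ norms. Hence $S_a$ is compact in $L^2(D)^p$.

On $S_a$, convergence in $L^2$ implies convergence in $L^{2p}$, by boundedness in $L^{2d/\rho}$. It therefore implies convergence of all $p+1$ measures in total variation. By Lemma \ref{L:interp} and \eqref{lev1}, letting first $n\to\infty$ and then $h\to0$, it implies convergence in every admissible seminorm. So $K_a$ is a continuous image of $S_a$ and is compact in $\X$.

A closed set disjoint from the compact set $K_a$ lies at positive distance from it in some admissible seminorm. Theorem \ref{T:main} therefore gives the full LDP with rate function $\bI$.

Conversely, suppose that a full LDP holds on $\X$ with a good rate function $J$. Compare its upper bound on closed neighbourhoods of a point with Theorem \ref{T:main} (i). By lower semicontinuity of $J$, this gives $J\le\bI$. So every $K_a$ lies in a compact subset of $\X$. If $\lambda_\infty<\infty$, the tuples built from $(|v_n|,\dots,|v_n|)$, with $v_n$ as in \eqref{vn}, belong to a single $K_a$. They have a cluster point $\bmu\in\X$. By \eqref{dual}, $\langle f,\mu^{(1)}\rangle=0$ for all $f\in C_c^\infty(D)$, which contradicts $\mu^{(1)}(D)=1$.
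\end{proof}

\subsection{Proof of Proposition \ref{P:sharp}}

Let $(\nu,m)$ be $(\ell^{\IS}_t,2)$ or $(\ell^{(1)}_t,1)$. Then $\nu$ is carried by $S=\bigcap_{i\le m}B^{(i)}[0,t]$. Since $\|\nu\|_{-s,q}$ decreases in $s$, it suffices to take $s=m/q'$ and to show that $\|\nu\|_{-s,q}<\infty$ forces $\nu=0$.

In $\R^3$, the hitting time $H$ of $\overline{B(y,r)}$ from a point at distance $R>r$ from $y$ satisfies $\EE e^{-H}=(r/R)e^{-\sqrt2(R-r)}$. Hence, for $r\le1$,
\[
 \PP\big(B^{(i)}[0,t]\cap\overline{B(y,r)}\ne\varnothing\big)\le Ce^t\,r\,|y-x^{(i)}|^{-1}e^{-|y-x^{(i)}|}.
\]
The right-hand side is in $L^1(dy)\cap L^2(dy)$. So the $r$-neighbourhood $S^r$ of $S$ satisfies $\EE|S^r|\le C_tr^m$. By Fatou's lemma, almost surely there is a sequence $r_n\to0$ with $\sup_nr_n^{-m}|S^{3r_n}|<\infty$. Choose smooth functions $\chi_n$, equal to $1$ on $S$ and supported in $S^{3r_n}$, with $|\nabla^j\chi_n|\le Cr_n^{-j}$ for $j\le2$.

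Let $1<q<\infty$, so that $0<s<2$. The interpolation inequality for Bessel potential spaces gives
\[
 \|(1-\tfrac12\Delta)^{s/2}\chi_n\|_{q'}\le C\|\chi_n\|_{q'}^{1-s/2}\|\chi_n\|_{W^{2,q'}}^{s/2}\le Cr_n^{-s}|S^{3r_n}|^{1/q'},
\]
which is bounded in $n$. As $\chi_n\to0$ in $L^{q'}$, the functions $(1-\frac12\Delta)^{s/2}\chi_n$ tend weakly to $0$ in $L^{q'}$. If $G_s\nu\in L^q$, then
\[
 \nu(\R^3)=\langle\chi_n,\nu\rangle=\big\langle(1-\tfrac12\Delta)^{s/2}\chi_n,\,G_s\nu\big\rangle\longrightarrow0 .
\]

Finally let $q=\infty$, so that $s=m$. The function $G_m\nu$ is lower semicontinuous, so it is bounded everywhere by its essential supremum. Hence
\[
 \|\nu\|_{-m/2,2}^2=\langle G_m\nu,\nu\rangle\le\|\nu\|_{-m,\infty}\,\nu(\R^3),
\]
and the case $q=2$ applies. \qed

\end{document}
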